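\documentclass{amsart}
\usepackage{amssymb,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{warn}[thm]{Warning}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FunL}{\mathrm{Fun}^{\mathrm L}}
\newcommand{\FunR}{\mathrm{Fun}^{\mathrm R}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\Mon}{\mathrm{Mon}_{\mathbb E_\infty}}
\newcommand{\Grp}{\mathrm{Grp}_{\mathbb E_\infty}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Prl}{\mathcal P\mathrm{r^L}}
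\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Fin}{\mathcal F\mathrm{in}_*}
\newcommand{\CAT}{\widehat{\mathcal C\mathrm{at}}_\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\op}{\mathrm{op}}

\title{A direct proof of the universality of\\ multiplicative infinite loop space machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gepner, Groth and Nikolaus showed that a closed symmetric monoidal structure on a presentable $\infty$-category extends uniquely to its pointed objects, commutative monoids, commutative groups and spectrum objects. We give a short proof which uses neither the tensor product of presentable $\infty$-categories, nor idempotent algebras, nor Day convolution. It rests on two observations. In each of the four cases, the forgetful functor is an equivalence as soon as it has a left exact section. And a universal property for colimit-preserving functors of one variable implies its own multiplicative refinement, by currying.
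\end{abstract}

\maketitle
\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

The tensor product of abelian groups is determined by two demands: it should preserve colimits in each variable, and the free abelian group functor should turn products of sets into tensor products. Multiplicative infinite loop space theory asks for the same in homotopy theory, so that group completion and delooping turn semiring spaces into ring spectra. Explicit machines for this purpose were built by May \cite{May} and by Elmendorf and Mandell \cite{EM}, among others. Building on Lurie's treatment of the smash product \cite[Section 4.8.2]{HA}, Gepner, Groth and Nikolaus proved that the two demands again leave no choice \cite[Theorem 5.1]{GGN}. The purpose of this paper is to give a simpler proof of their result.

\begin{thmintro}[Theorem \ref{thm:main}]
Let $\cC$ be a closed symmetric monoidal presentable $\infty$-category. Each of $\cC_*$, $\Mon(\cC)$, $\Grp(\cC)$ and $\Sp(\cC)$ carries a unique closed symmetric monoidal structure for which the free functor from $\cC$ is symmetric monoidal. The free functors
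\[
\cC_*\to\Mon(\cC)\to\Grp(\cC)\to\Sp(\cC)
\]
have unique symmetric monoidal refinements compatible with the functors from $\cC$.
\end{thmintro}

\noindent
Here `unique' means that the space of choices is contractible. Write $T$ for any of the four constructions. The proof in \cite{GGN} has the following ingredients.
\begin{enumerate}
\item Lurie's symmetric monoidal structure on the $\infty$-category $\Prl$ of presentable $\infty$-categories, and his formula for the tensor product.
\item The basechange equivalence $T(\cC)\simeq\cC\otimes T(\cS)$, where $\cS$ denotes spaces.
\item The idempotence of $T$. For monoids and groups this comes from a theory of preadditive and additive $\infty$-categories, which uses cocartesian $\infty$-operads and coproducts of commutative algebras. For pointed objects and spectra it is taken from \cite{HA}.
\item The theory of smashing and symmetric monoidal localizations, applied to $\Prl$.
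\end{enumerate}
This plan has since become the theory of modes \cite[Section 5]{CSY}, and it remains the standard one; see \cite{HJS} for a recent instance. The other known route is to localize a Day convolution product, as in \cite{Lyd}, \cite[Section 4.3]{BMS} and \cite[Section 3.3]{CHLL}. That gives existence, but uniqueness then needs a further argument, such as a comparison with the first route or Nikolaus's theory of cofree stable and additive $\infty$-operads \cite{Nik}.

In the proof below, (i) and (ii) are absent, (iii) is replaced by one elementary proposition covering all four cases, and (iv) shrinks to composing a diagram with a left adjoint. From the theory of $\infty$-operads we need only the description of symmetric monoidal $\infty$-categories as commutative algebras in the cartesian $\infty$-operad of $\infty$-categories.

The first idea is that the forgetful functor $T(\cE)\to\cE$ is an equivalence as soon as it has a left exact section (Proposition \ref{prop:section}). In the cases we need, a section is given by a formula. The objects of $T(\cC)$ are functors $X$ on certain pointed spaces, and the section comes from the shifts $X(A\wedge-)$. This shows that colimit-preserving functors $\cC\to T(\cC)$ extend uniquely over $T(\cC)$.

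The second idea is that nothing more about $T$ has to be checked. Let $f\colon\cC\to\cD$ be any morphism of $\Prl$ for which restriction
\[
\FunL(\cD,\cD)\to\FunL(\cC,\cD)
\]
is an equivalence of $\infty$-categories. By currying, the same holds for functors of several variables. Hence $(\cD,\dots,\cD)$ is a reflection of $(\cC,\dots,\cC)$, and reflecting the diagram which encodes the monoidal structure of $\cC$ yields the one of $\cD$. Existence and uniqueness come out together (Theorem \ref{thm:transfer}).

Several of the individual steps have precedents. The universal property in Proposition \ref{prop:universal} is known \cite[Corollary 4.9]{GGN}, \cite[Corollary 1.4.4.5]{HA}, and the exchange of variables in its proof is that of \cite[Lemma 1.6 and Appendix A]{GGN}. The presentability argument in Lemma \ref{lem:pres} follows \cite[Proposition 4.1]{GGN}. Obtaining biproducts from a natural multiplication is an Eckmann--Hilton argument, compare \cite[Proposition 2.4.3.19]{HA}. Lurie uses a shift to invert $\Omega$ in \cite[Section 1.4.2]{HA}, and Kan extensions are a familiar way to identify the monoids in a preadditive $\infty$-category, compare \cite{Nar}. The currying step goes back to Day's reflection theorem \cite{Day}. The transfer of algebra structures along a reflection is close to \cite[Proposition 2.2.1.9]{HA} and to the model categorical results of \cite{CGMV,GV}. Our contribution is the reduction of all four cases to the existence of a section, together with the observation that the transfer can be made directly, without tensoring any $\infty$-categories.

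\medskip\noindent
\textbf{Organization of the paper.}
Section \ref{sec:four} puts the four constructions in a common form. Section \ref{sec:sections} proves the criterion on sections and deduces the universal property. Section \ref{sec:transfer}, which is independent of the previous two, treats the transfer of monoidal structures. The theorem follows in Section \ref{sec:main}.

\medskip\noindent
\textbf{Conventions.}
Terminology is that of \cite{HTT,HA}, and ordinary categories are identified with their nerves. We write $\FunL$ and $\FunR$ for the $\infty$-categories of left and of right adjoint functors. Besides the basic calculus of limits, adjunctions and Kan extensions, and the definitions recalled in Section \ref{sec:transfer}, we use the following facts. In the first three, $\cC$ and $\cD$ are presentable.
\begin{itemize}
\item[(F1)] A functor $\cC\to\cD$ is a left adjoint if and only if it preserves small colimits. It is a right adjoint if and only if it preserves small limits and $\kappa$-filtered colimits for some regular cardinal $\kappa$ \cite[5.5.2.9]{HTT}.
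\item[(F2)] For small $K$, the $\infty$-category $\Fun(K,\cC)$ is presentable. The objects of $\cC$ which are local for a small set of morphisms form a presentable reflective subcategory \cite[5.5.3.6, 5.5.4.15]{HTT}.
\item[(F3)] $\FunL(\cC,\cD)$ is presentable, and passage to adjoints identifies it with $\FunR(\cD,\cC)^\op$ \cite[5.5.3.8, 5.2.6.2]{HTT}.
\item[(F4)] The inclusion of a full subcategory has a left adjoint if and only if every object has a \emph{reflection}, that is, an initial map to an object of the subcategory \cite[5.2.7.8]{HTT}.
\item[(F5)] In a pointed $\infty$-category with finite limits whose loop functor is an equivalence, a square is a pushout if and only if it is a pullback \cite[1.4.2.27, 1.1.3.4]{HA}.
\end{itemize}

\section{$\infty$-categories of pointed objects, monoids, groups and spectra}\label{sec:four}

We use four indexing $\infty$-categories
\[
K_0\subseteq K_1=K_2\subseteq K_3 .
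\]
Here $K_3$ is the $\infty$-category of finite pointed spaces, which is generated by $*$ and $S^0$ under pushouts. Next, $K_1=K_2\simeq\Fin$ is the full subcategory of finite pointed sets. Finally, $K_0$ consists of the pointed sets with at most two elements and the injections, so it is equivalent to the single arrow $*\to S^0$.

For finite pointed sets $A$ and $B$ consider the \emph{wedge square} and the \emph{shear square}
\[
\xymatrix{
A\vee B\ar[r]^-{p_2}\ar[d]_{p_1}&B\ar[d]&&A\vee A\ar[r]^-{\nabla}\ar[d]_{p_1}&A\ar[d]\\
A\ar[r]&{*}&&A\ar[r]&{*}
}
\]
where $p_1,p_2$ are the projections and $\nabla$ is the fold map. Both are pushouts of pointed spaces, because $p_1$ is the cofiber of the inclusion of the second summand and the top map restricts to the identity on that summand.

We single out a class of \emph{$i$-squares} in $K_i$. There are no $0$-squares. The $1$-squares are the wedge squares, the $2$-squares are the wedge and the shear squares, and the $3$-squares are all pushout squares. Since smashing with a pointed space preserves wedges and pushouts, we have:
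\begin{itemize}
\item[$(*)$] For $i\le j$, every $i$-square is a $j$-square. The smash product restricts to a functor $K_j\times K_j\to K_j$, and smashing with an object of $K_j$ preserves $*$ and $j$-squares.
\end{itemize}
We will not need the associativity or the symmetry of this functor.

\begin{defn}
Let $\cE$ be an $\infty$-category with finite limits. A functor $K_i\to\cE$ is \emph{reduced} if it sends $*$ to a terminal object. Let $T_i\cE\subseteq\Fun(K_i,\cE)$ be the full subcategory of reduced functors which send $i$-squares to pullbacks, and let $U\colon T_i\cE\to\cE$ be evaluation at $S^0$.
\end{defn}

The subcategory $T_i\cE$ is closed under pointwise limits, and
\[
T_0\cE=\cE_*,\qquad T_1\cE=\Mon(\cE),\qquad T_2\cE=\Grp(\cE),\qquad T_3\cE=\Sp(\cE).
\]
Indeed, the wedge squares impose Segal's condition \cite{Seg}. For a monoid $M$, the shear square of $A$ goes to a pullback exactly when the shear map of $M(A)$ is invertible, and this map is a power of the shear map of $M(S^0)$. The last equality is the definition of spectrum objects as reduced excisive functors \cite[1.4.2.8]{HA}. For $i\le j$, the forgetful functor $T_j\cE\to T_i\cE$ is restriction to $K_i$.

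\begin{lem}\label{lem:pres}
If $\cC$ is presentable, then so is $T_i\cC$. A functor $G\colon\cD\to T_i\cC$ with presentable source is a right adjoint if and only if $\ev_A\circ G\colon\cD\to\cC$ is a right adjoint for every $A\in K_i$.
\end{lem}

\begin{proof}
Let $A_!$ be left adjoint to $\ev_A\colon\Fun(K_i,\cC)\to\cC$, and let $c$ range over a small set of generators of $\cC$. A functor lies in $T_i\cC$ exactly when it is local for the maps
\[
\emptyset\to *_!\,c\qquad\text{and}\qquad B_!c\sqcup_{P_!c}B'_!c\to A_!c ,
\]
where $A\to B,B'\to P$ ranges over the $i$-squares. By (F2), $T_i\cC$ is presentable and its inclusion $\iota$ into $\Fun(K_i,\cC)$ is a right adjoint. This also gives the `only if' part. Conversely, suppose that every $\ev_A G$ is a right adjoint. As $K_i$ is essentially small, $\iota G$ preserves limits and $\kappa$-filtered colimits for some $\kappa$. So it has a left adjoint $L$ by (F1), and $L\iota$ is left adjoint to $G$.
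\end{proof}

In particular, the forgetful functors have left adjoints, the \emph{free functors}
\[
F_i\colon\cC\to T_i\cC,\qquad F_{ij}\colon T_i\cC\to T_j\cC\quad(i\le j),\qquad\text{with}\quad F_{ij}F_i\simeq F_j .
\]

\section{Sections of the forgetful functor}\label{sec:sections}

The following proposition is the only place where the four cases are distinguished.

\begin{prop}\label{prop:section}
Let $\cE$ be an $\infty$-category with finite limits and finite colimits. If there is a left exact functor $s\colon\cE\to T_i\cE$ with $Us\simeq\id$, then $U\colon T_i\cE\to\cE$ is an equivalence.
\end{prop}

\begin{proof}
Let $0$ be a terminal object of $\cE$. Applying $sX$ to $*\to S^0$ gives a map $e_X\colon0\to X$, natural in $X$. By naturality, the endomorphism $g\mapsto g\circ e_0$ of $\Map(0,X)$ is homotopic to the constant map at $e_X$. It is also homotopic to the identity, since $e_0\simeq\id_0$. Thus $0$ is a zero object. This settles the case $i=0$, as $T_0\cE\simeq\cE_{0/}$.

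Now let $i\ge1$, so that $*$ is initial in $K_i$ and $\Map_{K_i}(S^0,A)\simeq A$. For $X\in\cE$, write $A\cdot X$ for the colimit of the constant diagram with value $X$ indexed by the space $A$. Using the basepoint of $A$, define a reduced functor $\Phi X\colon K_i\to\cE$ by
\[
(\Phi X)(A)=\operatorname{cofib}(X\to A\cdot X).
\]
The functors $A\mapsto X$ and $A\mapsto A\cdot X$ are the left Kan extensions of $X$ from the objects $*$ and $S^0$, respectively. For reduced $M$ we therefore have
\[
\Map(\Phi X,M)\simeq\operatorname{fib}\big(\Map(X,M(S^0))\to\Map(X,M(*))\big)\simeq\Map(X,M(S^0)).
\]
So $\Phi$ is left adjoint to evaluation at $S^0$ on reduced functors, and the unit $X\to(\Phi X)(S^0)$ is an equivalence. An adjunction with invertible unit and conservative right adjoint is an equivalence. Hence it is enough to show that \emph{$\Phi$ lands in $T_i\cE$ and $U$ is conservative on $T_i\cE$.}

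\smallskip
\emph{The case $i=1$.} Conservativity follows from the Segal condition. Since $(\Phi X)(A)$ is a coproduct of copies of $X$ indexed by $A\smallsetminus\{*\}$, the functor $\Phi X$ lies in $T_1\cE$ provided that the maps
\[
\iota_1=(\id,0)\colon X\to X\times Y,\qquad \iota_2=(0,\id)\colon Y\to X\times Y
\]
always exhibit $X\times Y$ as a coproduct. Applying $sZ$ to the fold map of $S^0$ gives a multiplication $m_Z\colon Z\times Z\to Z$, natural in $Z$, with $m_Z\iota_1\simeq\id\simeq m_Z\iota_2$. We claim that the maps
\[
\Map(X\times Y,Z)\rightleftarrows\Map(X,Z)\times\Map(Y,Z),\qquad
h\mapsto(h\iota_1,h\iota_2),\quad (u,v)\mapsto m_Z(u\times v)
\]
are homotopy inverse. In one direction, $m_Z(u\times v)\iota_1\simeq m_Z\iota_1u\simeq u$ naturally in $(u,v)$, and likewise for $\iota_2$. In the other, naturality of $m$ gives a homotopy, natural in $h$,
\[
m_Z(h\iota_1\times h\iota_2)\simeq h\circ m_{X\times Y}(\iota_1\times\iota_2).
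\]
By naturality again, the two components of $m_{X\times Y}(\iota_1\times\iota_2)$ are $m_X(\id\times0)$ and $m_Y(0\times\id)$. These are the two projections, so $m_{X\times Y}(\iota_1\times\iota_2)\simeq\id$, which proves the claim.

\smallskip
\emph{The case $i=2$.} The functor $s$ is also a section of $T_1\cE\to\cE$, which is thus an equivalence. Its restriction to the full subcategory $T_2\cE$ is then fully faithful, and it is essentially surjective because of $s$.

\smallskip
\emph{The case $i=3$.} Put $S(X)=(sX)(S^1)$. The pushout square exhibiting $S^1$ as the suspension of $S^0$ gives $\id\simeq\Omega S$. Since $S$ is left exact, also $S\Omega\simeq\Omega S$. So $\Omega$ is an equivalence, and by (F5) the objects of $T_3\cE$ are the reduced functors which preserve pushouts. Each $\Phi X$ is such a functor. A map between two such functors which is invertible at $S^0$ is invertible everywhere, because $*$ and $S^0$ generate $K_3$ under pushouts.
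\end{proof}

\begin{prop}\label{prop:universal}
Let $\cC$ be presentable and let $i\le j$. Restriction along $F_i$ is an equivalence
\[
\FunL(T_i\cC,T_j\cC)\xrightarrow{\ \simeq\ }\FunL(\cC,T_j\cC).
\]
\end{prop}

\begin{proof}
Put $\cD=T_j\cC$ and $\cE=\FunR(\cD,\cC)$. By (F3), $\cE$ has finite limits and colimits, and we must show that composition with $U$ is an equivalence $\FunR(\cD,T_i\cC)\to\cE$. Limits in $\cE$ are pointwise: a pointwise limit of right adjoints is right adjoint to the pointwise colimit of their left adjoints. By Lemma \ref{lem:pres}, exchanging the two variables therefore identifies $\FunR(\cD,T_i\cC)\to\cE$ with $U\colon T_i\cE\to\cE$. It remains to write down a left exact section.

For $A\in K_i$ and $X\in\cD$, the shift $\sh_AX=X(A\wedge-)$ lies in $\cD$ by $(*)$. The functor $\sh_A\colon\cD\to\cD$ is a right adjoint by Lemma \ref{lem:pres}, since $\ev_B\sh_A=\ev_{A\wedge B}$. For fixed $X$, the functor $A\mapsto\sh_AX$ lies in $T_i\cD$: this can be checked after evaluating at each $B\in K_j$, where it is $(*)$ again. As every $G\in\cE$ preserves limits, the formula
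\[
(sG)(A)=G\circ\sh_A
\]
defines a functor $s\colon\cE\to T_i\cE$. It is left exact because limits are pointwise, and $Us\simeq\id$ because $\sh_{S^0}\simeq\id$. Now apply Proposition \ref{prop:section}.
\end{proof}

\section{Transfer of symmetric monoidal structures}\label{sec:transfer}

Recall the cartesian $\infty$-operad $\CAT^\times\to\Fin$ of large $\infty$-categories \cite[Section 2.4.1]{HA}. An object over $\langle m\rangle$ is a tuple $(\cC_1,\dots,\cC_m)$. A morphism to $(\cD_1,\dots,\cD_n)$ over $\alpha\colon\langle m\rangle\to\langle n\rangle$ is a family of functors
\[
\varphi_k\colon\prod_{\alpha(l)=k}\cC_l\to\cD_k\qquad(1\le k\le n),
\]
and composition is substitution. A morphism over an inert map $\alpha$ is called inert if all $\varphi_k$ are equivalences. Symmetric monoidal $\infty$-categories are the sections $\Fin\to\CAT^\times$ which preserve inert morphisms, and symmetric monoidal functors are the natural transformations over $\Fin$ between them \cite[2.4.2.5, 2.4.2.6]{HA}.

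Write $\Mult(\cC_1,\dots,\cC_r;\cE)$ for the $\infty$-category of functors $\cC_1\times\dots\times\cC_r\to\cE$ which preserve small colimits in each variable; for $r=0$ this is $\cE$. Such functors are closed under substitution. Together with the tuples of presentable $\infty$-categories they form a subcategory $p\colon\cM\to\Fin$ of $\CAT^\times$, with mapping spaces
\begin{equation}\label{eq:map}
\Map_\cM\big((\cC_l),(\cD_k)\big)\simeq\coprod_\alpha\prod_k\Mult\big((\cC_l)_{\alpha(l)=k};\cD_k\big)^\simeq .
\end{equation}
Lurie's tensor product arises from the theorem that $p$ is a cocartesian fibration \cite[Section 4.8.1]{HA}. We do not use that theorem.

Let $\CAlg$ be the $\infty$-category of sections of $p$ which preserve inert morphisms. By (F1), its objects are the closed symmetric monoidal presentable $\infty$-categories. Its morphisms are the colimit-preserving symmetric monoidal functors. Evaluation at $\langle1\rangle$ is the forgetful functor $q\colon\CAlg\to\Prl$. The inert maps $\langle n\rangle\to\langle1\rangle$ identify the value of a section at $\langle n\rangle$ with a tuple $(\cC,\dots,\cC)$, and the component of a morphism with a tuple $(g,\dots,g)$. In particular, $q$ is conservative.

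\begin{defn}
Let $f\colon\cC\to\cD$ be a morphism of $\Prl$. A presentable $\infty$-category $\cE$ is \emph{$f$-local} if $f^*\colon\FunL(\cD,\cE)\to\FunL(\cC,\cE)$ is an equivalence of $\infty$-categories.
\end{defn}

It matters that we ask for an equivalence of $\infty$-categories, and not just of mapping spaces. This is what allows us to curry.

\begin{lem}\label{lem:curry}
If $\cE$ is $f$-local and $\cB_1,\dots,\cB_r$ are presentable, then restriction along $f$ is an equivalence
\[
\Mult(\cD,\cB_1,\dots,\cB_r;\cE)\to\Mult(\cC,\cB_1,\dots,\cB_r;\cE).
\]
\end{lem}

\begin{proof}
Colimits in $\FunL(\cC,\cE)$ and $\FunL(\cD,\cE)$ are pointwise. So currying identifies this functor with
\[
\Mult\big(\cB_1,\dots,\cB_r;\FunL(\cD,\cE)\big)\to\Mult\big(\cB_1,\dots,\cB_r;\FunL(\cC,\cE)\big),
\]
which is composition with the equivalence $f^*$.
\end{proof}

\begin{thm}\label{thm:transfer}
Let $f\colon\cC\to\cD$ be a morphism of $\Prl$ such that $\cD$ is $f$-local, and let $\cC^\otimes$ be a closed symmetric monoidal structure on $\cC$.
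\begin{enumerate}
\item The fiber of $\CAlg_{\cC^\otimes/}\to(\Prl)_{\cC/}$ over $f$ is contractible. In other words, there is a contractible space of pairs consisting of a closed symmetric monoidal structure $\cD^\otimes$ on $\cD$ and a symmetric monoidal refinement of $f$.
\item For any such pair, and any morphism $\cC^\otimes\to\cE^\otimes$ of $\CAlg$ with $\cE$ $f$-local, the spaces $\Map_{\cC^\otimes/}(\cD^\otimes,\cE^\otimes)$ and $\Map_{\cC/}(\cD,\cE)$ are contractible.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cM_0\subseteq\cM$ be the full subcategory of tuples of $f$-local $\infty$-categories. By \eqref{eq:map} and Lemma \ref{lem:curry}, applied to one variable at a time, the morphism
\[
(f,\dots,f)\colon(\cC,\dots,\cC)\to(\cD,\dots,\cD)
\]
is a reflection into $\cM_0$. Thus the section $\cC^\otimes\colon\Fin\to\cM$ lands in the full subcategory of objects which have a reflection. On that subcategory, (F4) provides a left adjoint $L$ to the inclusion of $\cM_0$. Set $\cD^\otimes=L\circ\cC^\otimes$. The unit is a natural transformation $\eta\colon\cC^\otimes\to\cD^\otimes$ with components $(f,\dots,f)$. Since adjunctions pass to functor $\infty$-categories, $\eta$ induces an equivalence
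\begin{equation}\label{eq:reflect}
\Map_{\Fun(\Fin,\cM)}(\cD^\otimes,N)\xrightarrow{\ \simeq\ }\Map_{\Fun(\Fin,\cM)}(\cC^\otimes,N)
\end{equation}
for every functor $N\colon\Fin\to\cM_0$. The transformation $p\eta$ is invertible and $p$ is an isofibration. So, after replacing $\cD^\otimes$ by an equivalent functor, $p\eta$ is the identity and $\cD^\otimes$ is a section of $p$.

This section preserves inert morphisms. Indeed, let $\alpha$ be inert, and let $\varphi_k\colon\cC\to\cC$ and $\psi_k\colon\cD\to\cD$ be the components of $\cC^\otimes(\alpha)$ and $\cD^\otimes(\alpha)$. Then $\varphi_k$ is an equivalence, and $\psi_kf\simeq f\varphi_k$ by naturality of $\eta$. Both $f$ and $f\varphi_k$ are reflections of $\cC$ into the $f$-local objects of $\Prl$, so $\psi_k$ is an equivalence. Hence $\eta$ is a morphism of $\CAlg$ lifting $f$.

Let $\cA\subseteq\CAlg_{\cC^\otimes/}$ and $\cA'\subseteq(\Prl)_{\cC/}$ be the full subcategories of morphisms with $f$-local target. The object $f$ is initial in $\cA'$ by the definition of $f$-locality. If $\cE^\otimes\in\CAlg$ has $f$-local underlying $\infty$-category, take $N=\cE^\otimes$ in \eqref{eq:reflect} and pass to the fibers over the identity transformation of $\id_{\Fin}$. This gives
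\[
\Map_{\CAlg}(\cD^\otimes,\cE^\otimes)\simeq\Map_{\CAlg}(\cC^\otimes,\cE^\otimes),
\]
so $\eta$ is initial in $\cA$.

The functor $q\colon\cA\to\cA'$ is conservative and sends $\eta$ to $f$. Consequently an object of $\cA$ is initial if and only if its image is. The fiber in (i) is therefore a fiber of the map from the space of initial objects of $\cA$ to that of $\cA'$. Both spaces are contractible, which proves (i). Statement (ii) says that any such pair is initial in $\cA$ and that $f$ is initial in $\cA'$, as we have just seen.
\end{proof}

\section{The canonical symmetric monoidal structures}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\cC^\otimes$ be a closed symmetric monoidal structure on a presentable $\infty$-category $\cC$. Let $T_0\cC,\dots,T_3\cC$ be $\cC_*$, $\Mon(\cC)$, $\Grp(\cC)$, $\Sp(\cC)$, and let $0\le i\le j\le3$.
\begin{enumerate}
\item The space of pairs consisting of a closed symmetric monoidal structure on $T_i\cC$ and a symmetric monoidal refinement of the free functor $F_i\colon\cC\to T_i\cC$ is contractible.
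\item For these structures, the space of symmetric monoidal refinements of $F_{ij}\colon T_i\cC\to T_j\cC$ under $\cC^\otimes$ is contractible. These refinements are compatible with composition.
\item Fix the structure on $T_i\cC$ only. The space of pairs consisting of a closed symmetric monoidal structure on $T_j\cC$ and a symmetric monoidal refinement of $F_{ij}$ is also contractible, and it yields the structures of \textup{(i)} and \textup{(ii)}.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:universal} says that $T_j\cC$ is $F_i$-local whenever $i\le j$. Taking $j=i$, the first part of Theorem \ref{thm:transfer} gives (i). By its second part, the source and the target of
\[
\Map_{\cC^\otimes/}\big((T_i\cC)^\otimes,(T_j\cC)^\otimes\big)\to\Map_{\cC/}(T_i\cC,T_j\cC)
\]
are contractible. Hence so is the fiber over $F_{ij}$, which is the space in (ii). Compatibility with composition follows from the contractibility of the source.

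For (iii), note that $T_j\cC$ is local for $F_i$ and for $F_j\simeq F_{ij}F_i$, hence for $F_{ij}$ by 2-out-of-3. So Theorem \ref{thm:transfer} applies to $F_{ij}$, and the space of pairs is contractible. It contains the pair given by (i) and (ii).
\end{proof}

The contractibility of $\Map_{\cC/}(T_i\cC,T_j\cC)$ also shows that $F_{ij}$ is the only left adjoint which commutes with the free functors from $\cC$. It is therefore the functor considered in \cite[Corollary 4.10]{GGN}.

\begin{warn}
The uniqueness of the monoidal functors $F_{ij}$, here as in \cite[Proposition 3.9]{GGN}, is to be read in the sense of (ii) or (iii). It fails if both monoidal structures are fixed and compatibility with $\cC$ is dropped.

For example, let $\cC$ be the category of $\mathbb Z/2$-graded sets with the convolution product. Then $F_{12}$ is the group completion of graded commutative monoids. Multiplying its monoidal constraint by $(-1)^{|x||y|}$ on $x\otimes y$ gives a second symmetric monoidal refinement. Let $P$ be $\mathbb N$ placed in odd degree, so that $P\otimes P$ is the unit. A monoidal isomorphism between the two refinements would act on $F_{12}P\cong\mathbb Z$ by an integer $\lambda$ with $\lambda^2=-1$, which is impossible.
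\end{warn}

\end{document}
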